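\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\et}{\textnormal{\'et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title[Fundamental Group Schemes of Quot schemes]{Fundamental Group Schemes
of Quot schemes on a Curve via a Section of the Hilbert-Chow Morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc Q$ be the Quot scheme of length $d$ quotients of a vector bundle on a
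smooth projective curve $C$, over an algebraically closed field. Gangopadhyay
and Sebastian proved that the Hilbert-Chow morphism $\mc Q\to S^dC$ induces an
isomorphism of $S$-fundamental group schemes. In this article we give a short
proof, which uses only a section of this morphism and its fibers over reduced
divisors.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a projective variety over an algebraically closed field and let $x$
be a closed point of $X$. The numerically flat bundles on $X$ are the
representations of an affine group scheme $\pi^S(X,x)$, the
{\it $S$-fundamental group scheme}. It was introduced for curves in \cite{BPS}
and in general in \cite{La}, and it has Nori's group scheme $\pi^N(X,x)$
\cite{No} as a quotient. In positive characteristic, Paul and Sebastian computed
it for symmetric products of curves \cite{PS-curve} and, when the characteristic
is greater than $3$, for Hilbert schemes of points on surfaces
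\cite{PS-surface}. In \cite{GS}, Gangopadhyay and Sebastian treated Quot schemes
of torsion quotients on a curve.

\medskip
\noindent
{\bf Notation}. The base field $k$ is algebraically closed, of any
characteristic. Varieties are integral, points are closed unless we say
otherwise, and fibers are scheme theoretic. We fix a smooth projective
irreducible curve $C$, a vector bundle $E$ of rank $r\geq 1$ on $C$, and an
integer $d\geq 1$. We write $\mc Q$ for the Quot scheme of length $d$ quotients
of $E$, and $\phi:\mc Q\to S^dC$ for the Hilbert-Chow morphism to the symmetric
product.

\medskip
Our aim is a simpler proof of the main theorem of \cite{GS}.

\begin{theorem*}[Theorem \ref{main}]
The homomorphism
$$\phi^S_*:\pi^S(\mc Q,q)\longrightarrow \pi^S(S^dC,\phi(q))$$
is an isomorphism for every point $q\in\mc Q$.
\end{theorem*}

\noindent
As in \cite{GS}, the same statement follows for the Nori and \'etale fundamental
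group schemes, see Corollary \ref{cor}.

Over a reduced divisor the fiber of $\phi$ is a product of projective spaces, so
the difficulty lies over the non-reduced divisors. In \cite{GS} the fibers there
are resolved by towers of projective bundles and shown to be Cohen-Macaulay and
normal. The birational invariance of $\pi^S$, due to Hogadi and Mehta \cite{HM}
(see also \cite{LW}), is then applied. Two shortcuts can be assembled from the
literature. First, Langer \cite[Theorem 2.3]{La3} proved that a flat surjection
$f:X\to Y$ of proper varieties with $f_*\mc O_X=\mc O_Y$ induces an isomorphism
on $\pi^S$, if all its fibers are geometrically reduced and a general fiber has
trivial $\pi^S$. To apply this one must still prove that $\phi$ is flat and that
every fiber is reduced. (Without these two hypotheses,
\cite[Proposition 2.5]{Pa} gives the faithful flatness of $\phi^S_*$, but not
its injectivity.) Second, one can replace $\mc Q$ by a projective bundle over
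$S^dC$ birational to it. This transfers the difficulty to \cite{HM}.

The proof given here needs neither the flatness of $\phi$, nor the dimension or
scheme structure of its special fibers, nor birational invariance. All of these
are replaced by the following statement, whose proof is a comparison of orders
of poles.

\begin{proposition*}[Proposition \ref{extension}]
Let $f:X\to Y$ be a morphism of projective varieties with connected fibers and
a section $s$, and assume that $X$ is normal. Let $\sigma$ be a section of a
numerically flat bundle on $X$, defined over the preimage of a nonempty open
subset of $Y$. If $s^*\sigma$ extends to $Y$, then $\sigma$ extends to $X$.
\end{proposition*}

\noindent
A line bundle quotient of $E$ gives a section $s$ of $\phi$. For a numerically
flat bundle $W$ on $\mc Q$, Grauert's theorem gives an isomorphism
$\phi^*s^*W\to W$ over an open subset of $S^dC$, which is the identity along
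$s$. By the proposition it extends to all of $\mc Q$, and the theorem follows.

The ingredients other than this proposition are known, and we include their
short proofs. The quotients which define $s$ are used in \cite[\S3]{GS} to find
points where $\phi$ is smooth. Descent by Grauert's theorem is used in
\cite{La,GS,La3}. The idea of comparing a bundle with the pullback of its
restriction to a section occurs in Langer's proof of the product formula
\cite[Theorem 4.1]{La2}. In the proof of the proposition itself, the choice of a
divisor on which a ratio of multiplicities is extremal is borrowed from the
usual arguments around Zariski's lemma on components of fibers.

\section{A section of the Hilbert-Chow morphism}
For a $k$-scheme $T$ of finite type and a sheaf $F$ on $C$, write $F_T$ for the
pullback of $F$ to $C\times T$. A $T$-valued point of $\mc Q$ is an exact
sequence
\begin{equation}\label{family}
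0\to K\xrightarrow{\ \iota\ } E_T\to B\to 0
\end{equation}
in which $B$ is flat over $T$ and has length $d$ on each fiber. The sheaf $K$ is
flat over $T$ and locally free of rank $r$ on each fiber, so it is locally free
of rank $r$. The zero scheme of $\det(\iota)$ is a relative effective divisor of
degree $d$. The smooth projective variety $S^dC$ represents such divisors, and
$\phi$ is the morphism which sends \eqref{family} to this zero scheme.

It is standard that $\mc Q$ is a smooth projective variety; we recall the
reasons. At a point of $\mc Q$ the obstruction space
${\rm Ext}^1(K,B)=H^1(C,K^\vee\otimes B)$ vanishes, which gives smoothness
\cite[Proposition 2.2.8]{HL}. Irreducibility follows by induction on $d$,
starting from $d=0$. Indeed, the projectivization of the universal kernel on
$C\times\mc Q$ parameterizes chains $K'\subset K\subset E$ with $K/K'$ of length
one, so it maps onto the Quot scheme of length $d+1$ quotients.

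\begin{lemma}\label{section}
There is a morphism $s:S^dC\to\mc Q$ with $\phi\circ s=\id$.
\end{lemma}
\begin{proof}
The image of a nonzero map from $E$ to the constant sheaf $k(C)$ is a line
bundle $L$. Let $N$ be the kernel of $E\to L$. Put $T=S^dC$ and let
$\mc D\subset C\times T$ be the universal divisor. The quotient
$E_T\to L_T\to L_T|_{\mc D}$ is flat over $T$, of length $d$ on each fiber, and
so defines a morphism $s:T\to \mc Q$. Locally $E_T=N_T\oplus L_T$, and the
kernel of this quotient is $N_T\oplus L_T(-\mc D)$. Hence $\det(\iota)$ cuts out
$\mc D$, that is, $\phi\circ s=\id$.
\end{proof}

\section{Fibers over reduced divisors}

\begin{lemma}\label{fiber}
If $D=c_1+\dots+c_d$ with the $c_i$ distinct, then
$\phi^{-1}(D)\cong(\mb P^{r-1})^d$.
\end{lemma}
\begin{proof}
We compute the $T$-valued points of $\phi^{-1}(D)$ for $T$ connected. In
\eqref{family}, Cramer's rule shows that $\det(\iota)$ annihilates $B$. So if
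\eqref{family} lies in $\phi^{-1}(D)$, then $B$ is a sheaf on
$D\times T=\bigsqcup_i\, c_i\times T$. Thus $B=\bigoplus_i B_i$, where $B_i$ is a
quotient of $E_{c_i}\otimes_k\mc O_T$, locally free by flatness.

Now take any quotient of this form, and let $n_i$ be the rank of $B_i$. If $z$
is a local parameter at $c_i$, then locally along $c_i\times T$ the map $\iota$
has the matrix ${\rm diag}(z,\dots,z,1,\dots,1)$ in suitable frames, with $z$
repeated $n_i$ times. So $\det(\iota)$ cuts out $\sum n_i\,(c_i\times T)$, and
the quotient lies in $\phi^{-1}(D)$ exactly when every $n_i$ is $1$. Therefore
$\phi^{-1}(D)$ and $\prod_i\mb P(E_{c_i})$ represent the same functor.
\end{proof}

\section{Numerically flat bundles}

\begin{definition}
A vector bundle $W$ on a projective variety $X$ is \emph{numerically flat} if
$\nu^*W$ is semistable of degree $0$ for every morphism $\nu$ from a smooth
projective irreducible curve to $X$.
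\end{definition}

This property is preserved by pullback. The category $\mc C^{\rm nf}(X)$ of
these bundles is closed under duals and tensor products, and is a neutral
Tannaka category with fiber functor $W\mapsto W_x$
\cite[Proposition 5.5]{La}. By definition, $\pi^S(X,x)$ is the group scheme of
tensor automorphisms of this functor. We need three standard lemmas.

\begin{lemma}\label{zeros}
Let $W\in\mc C^{\rm nf}(X)$, let $Z\subset X$ be a connected closed subset, and
let $\tau$ be a section of $W$ on an open set containing $Z$. If $\tau$ vanishes
at one point of $Z$, then it vanishes at every point of $Z$.
\end{lemma}
\begin{proof}
Any two points of a variety lie on an irreducible curve \cite[\S6]{Mu}, so any
two points of $Z$ are joined by a chain of irreducible projective curves in $Z$.
Let $\nu$ be the normalization of one of these curves. If $\nu^*\tau$ had a zero
without being identically zero, it would span a line subbundle of positive
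degree in $\nu^*W$. This is impossible by semistability, so the vanishing of
$\tau$ propagates along the chain.
\end{proof}

\begin{lemma}\label{grauert}
Let $f:X\to Y$ be a flat projective morphism of varieties with integral fibers
and a section $s$. Then $f_*\mc O_X=\mc O_Y$. If a vector bundle $W$ on $X$ is
trivial on every fiber, then there is an isomorphism $\sigma:f^*s^*W\to W$ with
$s^*\sigma=\id$.
\end{lemma}
\begin{proof}
We have $h^0(X_y,W|_{X_y})={\rm rank}\,W$ at all closed points $y$, and hence,
by semicontinuity, at the non-closed points too. When this dimension is
constant, Grauert's theorem \cite[III, Corollary 12.9]{Ha} says that $f_*W$ is
locally free with fibers $H^0(X_y,W|_{X_y})$. So the evaluation map
$\epsilon:f^*f_*W\to W$ is an isomorphism on every fiber, and is therefore an
isomorphism. Put $\sigma=\epsilon\circ f^*(s^*\epsilon)^{-1}$. Taking
$W=\mc O_X$ shows that $f_*\mc O_X$ is a line bundle generated by $1$.
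\end{proof}

For one projective space the next lemma is \cite[Proposition 8.2]{La}. The
argument by blowing up is classical, see \cite[Chapter I, Theorem 3.2.1]{OSS}.

\begin{lemma}\label{projective}
A numerically flat bundle $W$ on a product of projective spaces is trivial.
\end{lemma}
\begin{proof}
On $\mb P^1$ the bundle $W$ is a sum of line bundles, and semistability forces
their degrees to be $0$. For $\mb P^n$ with $n\geq2$, let $\beta:P\to\mb P^n$ be
the blow-up of a point. There is a $\mb P^1$-bundle $p:P\to\mb P^{n-1}$ with a
section $e$ such that $\beta\circ e$ is constant. By Lemma \ref{grauert} the
bundle $\beta^*W\cong p^*e^*\beta^*W$ is trivial, and hence so is
$W=\beta_*\beta^*W$. For a product, use induction on the number of factors,
applying Lemma \ref{grauert} to a projection $Y\times\mb P^n\to Y$.
\end{proof}

\section{Extension across all fibers}
Let $P$ be a prime divisor on a normal variety, with valuation $v_P$. For a
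nonzero rational section $\sigma$ of a vector bundle, let $v_P(\sigma)$ be the
least valuation of a coordinate of $\sigma$ in a frame at the generic point of
$P$. This does not depend on the frame. The coordinates of $\sigma^{\otimes a}$
are the products of $a$ coordinates of $\sigma$, so
$v_P(\sigma^{\otimes a})=a\,v_P(\sigma)$. By normality, $\sigma$ is regular if
and only if $v_P(\sigma)\geq0$ for all $P$ \cite[II, Proposition 6.3A]{Ha}.

\begin{proposition}\label{extension}
Let $f:X\to Y$ be a morphism of projective varieties with connected fibers and
a section $s$, and assume that $X$ is normal. Let $H\in\mc C^{\rm nf}(X)$, let
$U\subset Y$ be a nonempty open subset, and let $\sigma\in H^0(f^{-1}(U),H)$. If
$s^*\sigma$ extends to a section $\rho\in H^0(Y,s^*H)$, then $\sigma$ extends to
a section of $H$ on $X$.
\end{proposition}
\begin{proof}
Suppose that $\sigma$ has a pole along some prime divisor. Choose an affine open
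subset $Y_0\subset Y$ such that $X_0=f^{-1}(Y_0)$ meets this divisor, and a
nonzero function $t\in\mc O(Y_0)$ which vanishes on $Y_0\setminus U$. Regard $t$
also as a function on $X_0$, and let $P_1,\dots,P_m$ be the prime divisors of
$X_0$ along which it vanishes. Every pole of $\sigma$ in $X_0$ is one of the
$P_i$. Number them so that the ratio $v_{P_i}(\sigma)/v_{P_i}(t)$ is least for
$i=1$. This least ratio is negative, so the integers
$$a=v_{P_1}(t)\qquad\text{and}\qquad b=-v_{P_1}(\sigma)$$
are positive. The rational section $\tau=t^b\,\sigma^{\otimes a}$ of
$H^{\otimes a}$ satisfies
$$v_{P_i}(\tau)=b\,v_{P_i}(t)+a\,v_{P_i}(\sigma)\geq 0$$
for all $i$, with equality for $i=1$. Hence $\tau$ is regular on $X_0$, and
$\tau(x)\neq0$ for some point $x\in P_1$.

Put $y=f(x)$, so that $t(y)=0$. The identity $s^*\tau=t^b\rho^{\otimes a}$ holds
on $U\cap Y_0$, and therefore on $Y_0$. Since $b>0$, it gives $\tau(s(y))=0$.
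But $x$ and $s(y)$ both lie in the connected fiber $f^{-1}(y)\subset X_0$, and
$H^{\otimes a}$ is numerically flat. This contradicts Lemma \ref{zeros}.
\end{proof}

\section{Main Theorem}

\begin{proposition}\label{criterion}
Let $f:X\to Y$ be a morphism of normal projective varieties with a section $s$.
Suppose that for all points $y$ of a nonempty open subset $U\subset Y$, the
fiber $X_y$ is integral and every numerically flat bundle on $X_y$ is trivial.
Then $f^S_*:\pi^S(X,x)\to\pi^S(Y,f(x))$ is an isomorphism for every point
$x\in X$.
\end{proposition}
\begin{proof}
The tensor functor $f^*:\mc C^{\rm nf}(Y)\to\mc C^{\rm nf}(X)$ is compatible
with the fiber functors at $f(x)$ and $x$, and it induces $f^S_*$. So it is
enough to show that $f^*$ is an equivalence. By generic flatness we may shrink
$U$ so that $f$ is flat over $U$. Then Lemma \ref{grauert} applies to
$f^{-1}(U)\to U$.

The sheaf $f_*\mc O_X$ is a sheaf of domains, finite over $\mc O_Y$, and equal
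to $\mc O_Y$ on $U$. As $Y$ is normal, $f_*\mc O_X=\mc O_Y$. This equality
implies that $f^*$ is fully faithful, by the projection formula. It also implies
that all fibers of $f$ are connected \cite[III, Corollary 11.3]{Ha}.

Let $W\in\mc C^{\rm nf}(X)$ and put $V=s^*W\in\mc C^{\rm nf}(Y)$. Over
$f^{-1}(U)$, Lemma \ref{grauert} gives an isomorphism $\sigma:f^*V\to W$ with
$s^*\sigma=\id$. View $\sigma$ and $\sigma^{-1}$ as sections of the numerically
flat bundles $f^*V^\vee\otimes W$ and $W^\vee\otimes f^*V$. Their pullbacks by
$s$ are the identity of $V|_U$, which extends to $Y$. By Proposition
\ref{extension}, both $\sigma$ and $\sigma^{-1}$ extend to $X$. The extensions
are inverse to each other on a dense open subset, and so everywhere. Thus
$W\cong f^*V$, and $f^*$ is essentially surjective.
\end{proof}

\begin{remark}
The section cannot be dispensed with. Let $Y\subset\mb P^3$ be the cone over a
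smooth plane cubic $\Gamma$, and let $f:X\to Y$ be the blow-up of the vertex.
Pull back a nontrivial line bundle of degree $0$ along the ruling $X\to\Gamma$.
The result is numerically flat, and it does not come from $Y$ because it is
nontrivial on the exceptional curve.
\end{remark}

\begin{theorem}[Gangopadhyay-Sebastian]\label{main}
Over an algebraically closed field, let $E$ be a nonzero vector bundle on a
smooth projective irreducible curve $C$, and let $\mc Q$ be the Quot scheme of
quotients of $E$ of length $d\geq1$. For every point $q\in\mc Q$, the
Hilbert-Chow morphism induces an isomorphism
$$\phi^S_*:\pi^S(\mc Q,q)\xrightarrow{\ \sim\ }\pi^S(S^dC,\phi(q)).$$
\end{theorem}
\begin{proof}
Both $\mc Q$ and $S^dC$ are smooth projective varieties, and $\phi$ has a
section by Lemma \ref{section}. By Lemmas \ref{fiber} and \ref{projective},
Proposition \ref{criterion} applies with $U$ the open subset of reduced
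divisors.
\end{proof}

The group scheme $\pi^N$ is the largest profinite quotient of $\pi^S$, and
$\pi^{\et}$ is its largest pro-(finite \'etale) quotient, see
\cite[\S5.5]{PS-surface}. An isomorphism of affine group schemes induces
isomorphisms of these quotients, which gives the following.

\begin{corollary}\label{cor}
For $?=N,\et$ and every point $q\in\mc Q$, the homomorphism
$\phi^?_*:\pi^?(\mc Q,q)\to\pi^?(S^dC,\phi(q))$ is an isomorphism.
\end{corollary}

\end{document}
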